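\documentclass{amsart}
\usepackage{amssymb, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cS}{{\mathcal S}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\WF}{WF}

\title{Surfaces in which almost every point can be heard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wyman and Xi asked whether the pointwise Weyl counting function determines a point of a Riemannian manifold up to symmetry. We prove that it does at almost every point of every closed real-analytic surface of negative Euler characteristic, with no assumption of genericity or on the curvature. For smooth metrics the same holds on an open dense set, away from short closed geodesics. Along the way, we show that the counting functions determine every smooth metric on such a surface, whatever the multiplicities of its eigenvalues, and that on a torus echolocation can fail almost everywhere.
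\end{abstract}

\maketitle

\section{Introduction}

In \cite{WX}, Wyman and Xi ask whether a listener who knows the shape of a manifold can work out where they stand from the echoes of a single clap.

We first fix some notation. A \emph{closed surface} is a compact, connected, smooth Riemannian manifold $(M,g)$ of dimension $2$ without boundary. It need not be orientable. Take a real orthonormal basis of eigenfunctions, $\Delta_g e_j=-\lambda_j^2e_j$, and set
\[
    \rho_\lambda(x)=\sum_{\lambda_j=\lambda}e_j(x)^2,\qquad N_x(\lambda)=\sum_{\lambda_j\le\lambda}e_j(x)^2.
\]
The \emph{pointwise Weyl counting function} $N_x$ carries the same information as the wave kernel $\cos(t\sqrt{-\Delta_g})(x,x)$, or the heat kernel $e^{t\Delta_g}(x,x)$, viewed as a function of time. We think of it as the sound of the point $x$. Objects belonging to a second surface $(M',g')$ will carry a prime.

\begin{question}[\cite{WX}]\label{question}
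Does the identity $N_x=N_y$ force $x$ and $y$ to lie in one orbit of the isometry group of $M$?
\end{question}

The general results on this question lie at two extremes. Wyman and Xi \cite{WX} answer it affirmatively for a residual set of metrics. F. Wang, Wyman and Xi \cite{WWX1} show that a closed surface on which $N_x$ does not depend on $x$ is homogeneous. In between, the answer can be negative. Dixon, Miah, Safronov, Snyder, Vakaryuk and Wyman \cite{Dixon} found two indistinguishable points in a triangle. Fan, Kong and Xi \cite{FKX} constructed hyperbolic surfaces of every genus at least three carrying finitely many such pairs, produced by a hidden symmetry.

This leaves open how badly echolocation can fail for a given, non-generic metric. Our main result says that in negative Euler characteristic the failure is confined to exceptional points. It also compares points of two different surfaces.

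\begin{theorem}[Main Theorem]\label{thm: main}
Let $(M,g)$ be a closed surface with $\chi(M)<0$, and let $(M',g')$ be any closed surface, possibly the same one. There is an open dense set $M_0\subset M$ with the following property. If $x\in M_0$, $y\in M'$ and $N_x=N'_y$, then there is an isometry between neighborhoods of $x$ and $y$ taking $x$ to $y$. It extends to an isometry of $M$ onto $M'$ provided that either
\begin{enumerate}
    \item both surfaces are real analytic, in which case $M_0$ can be taken to have full measure, or
    \item no closed geodesic of length at most $2\diam M$ passes through $x$.
\end{enumerate}
\end{theorem}

Taking $M'=M$, the answer to Question \ref{question} is yes for almost every $x$, and all $y$, on every real-analytic surface with $\chi(M)<0$. For smooth metrics on such a surface, it is yes on an open dense set as soon as the short closed geodesics fill no open set. This covers all metrics of negative curvature and all bumpy metrics. By \cite{FKX}, the exceptional set cannot be removed.

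X. Wang, Wyman and Xi \cite{WWX2} ask whether one can recover a metric by knocking at every point, and they prove that one can when the spectrum is simple. Our argument removes this hypothesis in negative Euler characteristic.

\begin{theorem}[Knocking around]\label{thm: knock}
Let $g$ and $g'$ be any two smooth metrics on a closed surface $M$ with $\chi(M)<0$, and let $U\subset M$ be open. If $N_x=N'_x$ for all $x\in U$, then $g=g'$ on $U$.
\end{theorem}

Some condition on the topology is needed in Theorem \ref{thm: main}.

\begin{theorem}[Liouville torus]\label{thm: torus}
There are real-analytic metrics on the two-dimensional torus, arbitrarily close to a flat one, for which almost every point $x$ has a partner $y$ such that $N_x=N_y$ and no isometry takes $x$ to $y$.
\end{theorem}

We do not know whether Theorem \ref{thm: main} holds on the sphere, the projective plane or the Klein bottle, nor whether condition (2) can be dropped for smooth metrics.

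\section{The strategy of proof for Theorem \ref{thm: main}}

We study maps that preserve the sound of every point, and we borrow a name for them from \cite{BCDS}.

\begin{definition}
Let $U\subset M$ be open. A \emph{homophony} is a diffeomorphism $\phi$ of $U$ onto an open subset of $M'$ such that $N'_{\phi(x)}=N_x$ for all $x\in U$.
\end{definition}

The proof has a \emph{local} half and a \emph{global} half.

\begin{proposition}\label{prop: local}
If $\chi(M)<0$, then every homophony $\phi:U\to M'$ satisfies $\phi^*g'=g$.
\end{proposition}

\begin{proposition}\label{prop: global}
Let $\phi:U\to M'$ be a homophony with $\phi^*g'=g$, and let $x\in U$. The germ of $\phi$ at $x$ extends to an isometry of $M$ onto $M'$ if either
\begin{enumerate}
    \item both surfaces are real analytic and $\chi(M)<0$, or
    \item no closed geodesic of length at most $2\diam M$ passes through $x$.
\end{enumerate}
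\end{proposition}

Theorem \ref{thm: knock} is Proposition \ref{prop: local} for the identity map.

\begin{proof}[Proof of Theorem \ref{thm: main}]
We claim that the differentials $d\rho_\lambda$ span the cotangent plane on an open dense subset of $M$. If not, their span has constant dimension at most $1$ on some open set. There is then a nonzero vector field, supported in a small disk, that annihilates every $\rho_\lambda$. Its flow consists of homophonies of $M$, which are isometries by Proposition \ref{prop: local}. This is impossible, since an isometry that fixes an open set is the identity.

Near a point of this dense set, some pair $F=(\rho_a,\rho_b)$ is a chart. The critical values of $F'=(\rho'_a,\rho'_b):M'\to\R^2$ form a closed null set. Suppose $F(x)$ is not one of them. Since $M'$ is compact, there are a disk $V\ni x$ and finitely many embeddings $\phi_i:V\to M'$, possibly none, that give all solutions $y=\phi_i(z)$ of $F'(y)=F(z)$ with $z\in V$. The sets
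\[
    C_i=\{z\in V: N'_{\phi_i(z)}=N_z\}
\]
are closed in $V$. Let $M_0$ be the union, over all such $V$, of the sets $V\setminus\bigcup_i\partial C_i$. It is open and dense. In the analytic case, the $d\rho_\lambda$ span off a null set and each $C_i$ is null or all of $V$, so $M_0$ has full measure.

If $x\in M_0$ and $N'_y=N_x$, then $y=\phi_i(x)$ for some $i$ with $x$ interior to $C_i$. Thus $\phi_i$ is a homophony near $x$, and the two propositions apply.
\end{proof}

Proposition \ref{prop: local} rests on geodesic loops, as does the treatment of hyperbolic surfaces in \cite{WWX1}. In Section \ref{sec: loop} we let the base point move. In dimension $2$ this prevents echoes from canceling, and the length and loudness of each echo then satisfy a differential equation whose coefficients involve the metric. In Section \ref{sec: horseshoe} we use $\chi(M)<0$ to find a rich supply of loops at almost every point, and in Section \ref{sec: metric} we solve the resulting equations for the metric. Proposition \ref{prop: global} is proved in Section \ref{sec: extend}. Its main ingredient is that a difference of wave kernels which vanishes on the diagonal has a holomorphic leading Taylor coefficient there. We begin with Theorem \ref{thm: torus}, which is a direct calculation.

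\section{Echolocation on a Liouville torus}

Equip $\R^2$ with the metric $(A(u)+B(v))(du^2+dv^2)$, where $\epsilon>0$ is small and
\[
    A(u)=1+\epsilon(\cos2\pi u+\sin4\pi u),\qquad B(v)=1+\epsilon\cos2\pi v.
\]
Let $\Lambda_\pm=\{(m,n)\in\Z^2:m\equiv\pm n \bmod 3\}$ and $M_\pm=\R^2/\Lambda_\pm$. We regard their counting functions $N^\pm$ as defined at points of $\R^2$, and claim that $N^+=N^-$.

Let $H(\alpha,\beta)$ be the space of locally square-integrable functions that are multiplied by $\alpha$ under $u\mapsto u+1$ and by $\beta$ under $v\mapsto v+1$. The Laplacian respects the orthogonal decompositions
\[
    L^2(M_+)=\bigoplus_{\alpha^3=1}H(\alpha,\bar\alpha),\qquad L^2(M_-)=\bigoplus_{\alpha^3=1}H(\alpha,\alpha).
\]
The summands with $\alpha=1$ are the same, so let $\alpha\neq1$. The eigenvalue equation reads
\[
    (-\partial_u^2-\lambda^2A)e+(-\partial_v^2-\lambda^2B)e=0.
\]
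For fixed $\lambda$, both ordinary differential operators are self-adjoint on $L^2[0,1]$ with the given multipliers. Their spectra are simple, since a monodromy matrix has determinant $1\neq\alpha^2$. The $\lambda$-eigenspace in $H(\alpha,\bar\alpha)$ therefore has a basis of products $f_i(u)h_i(v)$, with $f_i\perp f_j$ and $h_i\perp h_j$ in $L^2[0,1]$ for $i\neq j$. These products are orthogonal for the weight $A+B$. The functions $f_i\bar h_i$ form an orthogonal basis of the $\lambda$-eigenspace in $H(\alpha,\alpha)$, and they have the same absolute values. This proves the claim.

Since $B$ is even, $(u,v)\mapsto(u,-v)$ induces an isometry $M_+\to M_-$. Hence
\[
    N^+_{(u,v)}=N^-_{(u,-v)}=N^+_{(u,-v)}.
\]
It remains to list the isometries of $M_+$. Each lifts to a conformal automorphism of the plane that normalizes $\Lambda_+$, and so to a Euclidean motion preserving $A(u)+B(v)$. Comparing Fourier series, such a motion has the form $(u,v)\mapsto(u+m,\pm v+n)$ with $m,n\in\Z$. The minus sign is excluded because it does not normalize $\Lambda_+$. So no isometry of $M_+$ takes $(u,v)$ to $(u,-v)$ unless $2v\in\Z$, and Theorem \ref{thm: torus} follows.

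\section{Hearing a loop}\label{sec: loop}

Let $c:[0,L]\to M$ be a unit-speed geodesic with $c(0)=c(L)=x$ and $L>0$. Let $\xi_1$ and $\xi_2$ be the unit covectors dual to $-\dot c(0)$ and $\dot c(L)$. They are distinct, since a geodesic cannot retrace itself backward.

\begin{definition}
The \emph{corner} of the loop is the covector $\zeta=\xi_1+\xi_2$. The loop is \emph{cornered} if $\zeta\neq0$, that is, if it does not close smoothly.
\end{definition}

For a cornered loop, $0<|\zeta|<2$ and $\xi_1,\xi_2$ are linearly independent. In a plane, two unit covectors are determined up to order by a nonzero sum. So \emph{a cornered loop is determined up to reversal by $(x,L,\zeta)$}.

Let $J$ be the length at time $L$ of a normal Jacobi field along $c$ that starts at $0$ with unit derivative. The loop is \emph{nondegenerate} if $J\neq0$.

\begin{lemma}\label{lem: sard}
The cornered loops form a smooth surface, and the nondegenerate ones are the regular points of its projection to $M$. In particular, at almost every point all cornered loops are nondegenerate.
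\end{lemma}

\begin{proof}
Loops correspond to the nonzero $v\in TM$ that the map $v\mapsto(\pi v,\exp v)$ sends to the diagonal. The image of its differential contains $(\dot c(0),0)$ and $(0,\dot c(L))$, so it is transverse to the diagonal at a cornered loop. The tangent space to the resulting surface consists of the Jacobi fields with equal values at the two ends. The kernel of $d\pi$ on it consists of those vanishing at both ends. The last statement is Sard's theorem.
\end{proof}

By a \emph{family of loops} over an open set $V$, we mean a smooth section of this projection. Its members are nondegenerate, and $dL=\zeta$ by the first variation formula. For a closed one-form $\zeta$, put
\[
    \cP(\zeta)=|\zeta|^2(4-|\zeta|^2)\tr\nabla\zeta-4\nabla\zeta(\zeta,\zeta),\qquad \cQ(\zeta)=|\zeta|^4(4-|\zeta|^2).
\]
If $\zeta\neq0$ is the sum of unit covectors $\xi_1,\xi_2$, then $\xi_{1,2}=\zeta/2\pm\eta$ with $\eta\perp\zeta$ and $|\eta|^2=1-|\zeta|^2/4$. Expanding gives
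\begin{equation}\label{eq: P}
    \cP(\zeta)=-4|\zeta|^2\,\nabla\zeta(\xi_1,\xi_2).
\end{equation}

\begin{lemma}\label{lem: hessian}
Every family of loops satisfies $|\cP(\zeta)|=\cQ(\zeta)/J$.
\end{lemma}

\begin{proof}
Near a nondegenerate loop, the geodesic segments from $x_1$ to $x_2$ have a smooth length $S(x_1,x_2)$, with $d_{x_i}S=\xi_i$ and $L(x)=S(x,x)$. Let $\nu_i$ be a unit covector perpendicular to $\xi_i$. Differentiating $|d_{x_i}S|=1$ shows that the $(i,j)$ block of the Hessian of $S$ is a multiple of $\nu_i\otimes\nu_j$. For $i\neq j$ the coefficient is $\pm1/J$, because moving one end sideways by $\delta$ turns the direction at the other end by $\delta/J$ to first order. Hence
\[
    |\nabla\zeta(\xi_1,\xi_2)|=\frac{|\langle\nu_1,\xi_2\rangle\langle\nu_2,\xi_1\rangle|}{J}=\frac{|\zeta|^2(4-|\zeta|^2)}{4J},
\]
and we conclude by \eqref{eq: P}.
\end{proof}

Given a homophony $\phi:U\to M'$, we identify $U$ with its image, so that $g'$ becomes a second metric on $U$.

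\begin{lemma}\label{lem: audible}
Consider a family of $g$-loops over $V\subset U$, with length $L$ and corner $\zeta$. At every $x\in V$ there is a cornered $g'$-loop with the same length and corner, and
\begin{equation}\label{eq: key}
    \cQ(\zeta)\,|\cP'(\zeta)|=\cQ'(\zeta)\,|\cP(\zeta)|\qquad\text{on }V.
\end{equation}
\end{lemma}

\begin{proof}
The distribution
\[
    w(t,x)=e^{-it\sqrt{-\Delta_g}}(x,x)=\int e^{-it\lambda}\,dN_x(\lambda)
\]
on $\R\times U$ is the same for both metrics. We recall the standard description of the half-wave kernel as a Fourier integral distribution; see, e.g., \cite{DG}. For $t>0$, its wavefront set consists of the rays through the points $(t,x_1,x_2;-1,\xi_1,\xi_2)$ that come from geodesic segments of length $t$. Microlocally near a segment whose ends are not conjugate, it equals
\[
    \int_0^\infty e^{i\theta(S(x_1,x_2)-t)}a(x_1,x_2,\theta)\,d\theta,
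\]
where $a$ is a classical symbol whose leading term has modulus $(2\pi)^{-3/2}J^{-1/2}\theta^{1/2}$.

Restriction to the diagonal adds $\xi_1$ and $\xi_2$. So only two segments contribute to $w$ near $(L(x),x;-1,\zeta(x))$, namely our loop and its reversal. Their contributions are equal, since the kernel is symmetric. Microlocally near this point, $w$ is therefore conormal to $\{t=L(x)\}$, with leading symbol of modulus $2(2\pi)^{-3/2}J^{-1/2}\theta^{1/2}$.

In particular the point lies in $\WF(w)$. Reading this on $M'$ produces a $g'$-loop at $x$ with length $L(x)$ and corner $\zeta(x)$. For almost every $x$, that loop belongs to a family, by Lemma \ref{lem: sard}. Comparing the two descriptions of $w$ gives $L'=L$ and $J'=J$ near such an $x$. Lemma \ref{lem: hessian} now yields \eqref{eq: key} almost everywhere, and hence everywhere by continuity.
\end{proof}

\section{Finding a horseshoe}\label{sec: horseshoe}

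Let $G^t$ be the geodesic flow on the unit tangent bundle $SM$. Stable and unstable manifolds are always taken to be flow-invariant, so they are immersed surfaces in $SM$. The next statement is the only place where the proof of Proposition \ref{prop: local} uses the topology.

\begin{proposition}\label{prop: horseshoe}
Suppose $\chi(M)<0$. For almost every $x\in M$, there is a hyperbolic closed orbit $\gamma$ of $G^t$, with a transverse homoclinic orbit, such that each of $W^s(\gamma)$ and $W^u(\gamma)$ has a transverse intersection with the fiber $S_xM$ at a point not on $\gamma$.
\end{proposition}

Passing to a double cover, we may assume that $M$ is orientable. Fix a hyperbolic metric $g_0$ on $M$. This identifies the universal cover $\widetilde M$ with the hyperbolic plane and gives it a circle at infinity. \emph{Rays} and \emph{lines} will mean half-infinite and bi-infinite length-minimizing $g$-geodesics in $\widetilde M$. By a theorem of Morse \cite{Morse}, every minimizing segment, ray or line is within a uniform Hausdorff distance of a hyperbolic one with the same ends, and every choice of ends occurs. The following lemma is a quantitative relative of the results on rays in \cite{Schroder}.

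\begin{lemma}\label{lem: rays}
There is a $\kappa>0$ such that almost every point $\omega$ at infinity has the following property. Rays ending at $\omega$ do not cross, and the tangent vectors of any two of them, after a shift of time, are at distance $O(e^{-\kappa t})$.
\end{lemma}

\begin{proof}
Two distinct rays from $x$ to $\omega$ enclose a sector, and every ray from $x$ that enters this sector stays in it and ends at $\omega$. Sectors belonging to different $\omega$ are disjoint. So for fixed $x$, the ray to $\omega$ is unique for all but countably many $\omega$. By Fubini's theorem, almost every $\omega$ is joined to almost every $x$ by a unique ray. Fix such an $\omega$.

Let $c$ be a ray to $\omega$ and let $\beta=\lim_{t\to\infty}(d(\cdot,c(t))-t)$ be its Busemann function. It is $1$-Lipschitz, and it decreases at unit rate along some ray to $\omega$ from each point. This determines $\nabla\beta$ almost everywhere, so up to a constant $\beta$ does not depend on $c$. Hence $\beta$ decreases at unit rate along \emph{every} ray to $\omega$. If two such rays crossed, switching from one to the other and cutting the corner would make $\beta$ decrease faster than length. For the same reason, two of them that come within distance $\delta$ at times at least $1$ have tangent vectors within $O(\delta^{1/2})$ there.

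Now let $z\in S_{g_0}\widetilde M$, and let $z(t)$ be its hyperbolic geodesic. Fix $r>0$. For two rays to $z(\infty)$ that start in the hyperbolic ball $B_{g_0}(z(0),r)$, consider the distance between the sets in which they meet the horocycle through $z(n)$ centered at $z(\infty)$. Let $h_n(z)$ be the supremum over all such pairs. For $n>r$, this defines a measurable function on $S_{g_0}M$.

To estimate it, use the upper half-plane with $\omega=\infty$. For each $a\in\R$, choose a line $\ell_a$ from $a$ to $\infty$. These lines are disjoint, and $\ell_a$ lies in the cone $\{(u,v):|u-a|\le Cv\}$. Let $(m(a),1)$ be the leftmost point of $\ell_a$ at height $1$. Then $m$ is increasing and $|m(a)-a|\le C$. Suppose $z(n)=(a,1)$, so that $z(0)=(a,e^{-n})$. The ball $B_{g_0}(z(0),r)$ lies between $\ell_{a-\delta}$ and $\ell_{a+\delta}$ for $\delta=C_re^{-n}$, and so do the rays from it to $\infty$. For large $n$, the horizontal segment from $(m(a-\delta),1)$ to $(m(a+\delta),1)$ separates the ball from $\infty$ in the strip between these lines. Therefore
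\[
    h_n(z)\le C\big(m(a+\delta)-m(a-\delta)\big).
\]
The integral of the right side over any interval of length $1$ is $O(e^{-n})$. The Liouville measure of $g_0$ is invariant under the geodesic and horocycle flows, so $\int h_n=O(e^{-n})$. Thus for almost every $z$ and every integer $r$, we have $h_n(z)\le e^{-n/2}$ for all large $n$. A ray to $z(\infty)$ meets the successive horocycles at bounded intervals of time, and the lemma follows.
\end{proof}

We will use the following form of Pesin's stable manifold theorem \cite{Pesin} and of Katok's closing and horseshoe theorems \cite{Katok}; see \cite{BCL} for the setting of flows.

\begin{theorem}[Pesin, Katok]\label{thm: katok}
Consider a smooth flow without fixed points on a closed $3$-manifold. Let $\mathfrak m$ be an ergodic invariant probability measure with a positive and a negative Lyapunov exponent, not carried by a closed orbit. For $\mathfrak m$-almost every $v$, the orbits that approach the orbit of $v$ exponentially fast in forward time, after a shift of time, form an immersed surface $W^s(v)$. Backward time gives $W^u(v)$ in the same way. Given compact disks in $W^s(v)$ and $W^u(v)$, one can approximate them arbitrarily well in $C^1$ by disks in $W^s(\gamma)$ and $W^u(\gamma)$, for a hyperbolic closed orbit $\gamma$ with a transverse homoclinic orbit.
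\end{theorem}

\begin{proof}[Proof of Proposition \ref{prop: horseshoe}]
Call $\omega$ \emph{good} if it has the property in Lemma \ref{lem: rays}. The lines joining two given good points are disjoint and form a compact family, so there is a leftmost one. Put on these leftmost lines the product of arclength with the hyperbolic Liouville measure on their pairs of endpoints. This measure is invariant under $G^t$ and the deck group, and it is locally finite by Morse's theorem. It descends to a finite invariant measure on $SM$. Closed orbits carry no mass, since the lines covering them have only countably many endpoints. Taking an ergodic component, we obtain a probability measure $\mathfrak m$, not carried by a closed orbit, for which almost every vector generates a line with good ends.

The Lyapunov exponents of $\mathfrak m$ are symmetric about $0$. Suppose they all vanish. Then $\int\log\|dG^{-T}\|\,d\mathfrak m<\kappa T/2$ for some $T>0$. By Birkhoff's theorem, on a set of $v$ of positive measure,
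\[
    \prod_{k=1}^n\|dG^{-T}(G^{kT}v)\|=O(e^{\kappa nT/2}).
\]
No other orbit can approach such an orbit at the rate $e^{-\kappa t}$, contrary to Lemma \ref{lem: rays}. So Theorem \ref{thm: katok} applies.

Fix a typical $v$. Every point of $\widetilde M$ is joined by a ray to each end of a line lifting the geodesic of $v$. By Lemma \ref{lem: rays}, both $W^s(v)$ and $W^u(v)$ therefore project \emph{onto} $M$. By Sard's theorem, almost every fiber $S_xM$ meets both transversally, and transversality survives $C^1$ approximation. Finally, there are only countably many hyperbolic closed orbits, so almost every fiber avoids them all.
\end{proof}

\section{Hearing the metric}\label{sec: metric}

We now prove Proposition \ref{prop: local}. As before, we regard $g$ and $g'$ as two metrics on $U$. It suffices to show that they agree at each $x_0\in U$ for which Proposition \ref{prop: horseshoe} provides an orbit $\gamma$. We will test \eqref{eq: key} on loops that wind many times around $\gamma$. Similar asymptotics for periodic orbits are used in \cite{DKL} to study the marked length spectrum.

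Say that a unit covector $\xi$ at $x_0$ is \emph{stable} if the vector dual to $-\xi$ is a transverse intersection of $S_{x_0}M$ with $W^s(\gamma)\setminus\gamma$. Say that it is \emph{unstable} if the vector dual to $\xi$ is a transverse intersection with $W^u(\gamma)\setminus\gamma$. In either case, the sheet of the invariant manifold through this vector extends $\xi$ to a smooth unit one-form near $x_0$, which we denote by the same letter. Let $\mu_0$ be the multiplier of $\gamma$ with $|\mu_0|>1$.

\begin{lemma}\label{lem: asymptotics}
Let $\xi_1$ be stable and $\xi_2$ unstable, with $\xi_1\neq\pm\xi_2$ at $x_0$. Both one-forms are closed. There are smooth functions $\sigma$ and $\tau$ near $x_0$, with $d\sigma\perp\xi_1$ and $d\tau\perp\xi_2$ both nonzero, for which the following hold for large $n$, with errors in $C^1$ near $x_0$.
\begin{enumerate}
    \item There are families of loops with corners
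    \[
        \zeta_n=\xi_1+\xi_2-\mu_0^{-n}\big(d(\sigma\tau)+o(1)\big).
    \]
    \item There are nonzero constants $\sigma_0,\tau_0$, stable $\xi_{1,n}$ and unstable $\xi_{2,n}$ with
    \[
        \xi_{1,n}=\xi_1-\mu_0^{-n}\big(\tau_0\,d\sigma+o(1)\big),\qquad \xi_{2,n}=\xi_2-\mu_0^{-n}\big(\sigma_0\,d\tau+o(1)\big).
    \]
\end{enumerate}
Part (2) does not need $\xi_1\neq\pm\xi_2$. In particular, there are infinitely many stable and infinitely many unstable covectors at $x_0$.
\end{lemma}

\begin{proof}
Let $\alpha$ be the canonical one-form on $SM$, and let $\Sigma$ be a small section transverse to $\gamma$. We use the Birkhoff--Sternberg normal form for a smooth area-preserving map at a hyperbolic fixed point; see \cite{BLW}. It provides smooth coordinates $(X,Y)$ on $\Sigma$, with $d\alpha=dX\wedge dY$, in which the return map is
\[
    (X,Y)\mapsto\big(\mu(I)X,\ \mu(I)^{-1}Y\big),\qquad I=XY,\quad \mu(0)=\mu_0.
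\]

The orbit leaving $x_0$ in the direction $-\xi_1$ eventually hits $\Sigma$ at a nonzero point of the $Y$-axis. By transversality, the nearby initial vectors can be parametrized by their base point $x$ and the value of $I$ at this hit. Write $-\xi_1(x,I)$ for the initial covector and $\sigma(x,I)\neq0$ for the value of $Y$ at the hit. In these coordinates $\alpha=-\xi_1(x,I)$. Projection along the flow preserves $d\alpha$, and $dX\wedge dY=dI\wedge d\log|Y|$. Hence
\[
    d_x\xi_1=0,\qquad \partial_I\xi_1=-d_x\sigma/\sigma.
\]
In the same way, the backward orbit of $\xi_2(x,I)$ hits $\Sigma$ at a point with $XY=I$ and $X=\tau(x,I)\neq0$. Here $\alpha=\xi_2(x,I)$ and $dX\wedge dY=-dI\wedge d\log|X|$, so
\[
    d_x\xi_2=0,\qquad \partial_I\xi_2=-d_x\tau/\tau.
\]
The objects in the statement are the values at $I=0$. The claims about $d\sigma$ and $d\tau$ hold because $\partial_I\xi_i$ is nonzero and perpendicular to $\xi_i$.

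The two orbit segments with parameters $(x,I)$ are joined by $n$ returns to $\Sigma$ when
\begin{equation}\label{eq: matching}
    I\mu(I)^n=\sigma(x,I)\,\tau(x,I).
\end{equation}
Under the substitution $I=\mu_0^{-n}s$, this equation converges in $C^\infty$ to $s=\sigma(x,0)\tau(x,0)$. It therefore has a smooth solution $I_n(x)=\mu_0^{-n}(\sigma\tau+o(1))$. The resulting loops have corners $\xi_1(x,I_n(x))+\xi_2(x,I_n(x))$, and (1) follows from Taylor's formula.

The transverse homoclinic orbit gives an arc of $W^s(\gamma)\cap\Sigma$ that crosses the $X$-axis transversally at some $\tau_0\neq0$. Along this arc, $X=\tau_0(I)$ is a smooth function of $I$. Solve \eqref{eq: matching} with $\tau_0(I)$ in place of $\tau(x,I)$, and put $\xi_{1,n}=\xi_1(x,I_n(x))$. The corresponding orbits lie in $W^s(\gamma)$, and their initial vectors form a smooth graph over $M$. So $\xi_{1,n}$ is stable, and it has the stated expansion. The construction of $\xi_{2,n}$ is symmetric.
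\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: local}]
Take $\xi_1,\xi_2$ as in the lemma and put $\zeta=\xi_1+\xi_2$. All quantities below are evaluated at $x_0$. A closed unit one-form satisfies $\nabla\xi_i(\xi_i,\cdot)=0$, so $\cP(\zeta)=0$ by \eqref{eq: P}. Apply \eqref{eq: key} to $\zeta_n$ and let $n\to\infty$. Since $\cQ(\zeta)>0$, we get
\begin{equation}\label{eq: limit}
    \cP(\xi_1+\xi_2)=\cP'(\xi_1+\xi_2)=0.
\end{equation}

The metric appears at the next order. Consider the linearization
\[
    Df=\partial_\epsilon\cP(\zeta+\epsilon\,df)\big|_{\epsilon=0}.
\]
This is a second-order operator that annihilates constants. Its principal part is given by the bilinear form
\[
    \cS_\zeta(\eta_1,\eta_2)=|\zeta|^2(4-|\zeta|^2)\langle\eta_1,\eta_2\rangle-4\langle\zeta,\eta_1\rangle\langle\zeta,\eta_2\rangle.
\]
Define $D'$ and $\cS'_\zeta$ likewise, using $g'$. Equation \eqref{eq: limit} also holds for the pairs $(\xi_{1,n},\xi_2)$ and $(\xi_1,\xi_{2,n})$. By part (2) of the lemma, $D\sigma=D\tau=D'\sigma=D'\tau=0$. The Leibniz rule then gives
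\[
    D(\sigma\tau)=2\cS_\zeta(d\sigma,d\tau),\qquad D'(\sigma\tau)=2\cS'_\zeta(d\sigma,d\tau).
\]
Now multiply \eqref{eq: key} for $\zeta_n$ by $|\mu_0|^n$ and let $n\to\infty$. If $\nu_i$ is the rotation of $\xi_i$ through a right angle of $g$, we obtain
\begin{equation}\label{eq: algebraic}
    \cQ(\zeta)^2\,\cS'_\zeta(\nu_1,\nu_2)^2=\cQ'(\zeta)^2\,\cS_\zeta(\nu_1,\nu_2)^2.
\end{equation}
This equation involves only the two inner products at $x_0$, and it is a trigonometric polynomial in the angles of $\xi_1$ and $\xi_2$. For infinitely many $\xi_1$, it holds for infinitely many $\xi_2$. So it holds for all pairs of $g$-unit covectors.

Choose covectors $e,f$ that are orthonormal for $g$ and orthogonal for $g'$, and put $E=|e|_{g'}^2$ and $F=|f|_{g'}^2$. Take $\xi_{1,2}=ce\pm sf$ with $c^2+s^2=1$, so that $\zeta=2ce$ and $\nu_{1,2}=cf\mp se$. We compute
\begin{align*}
    \cQ(\zeta)&=64c^4s^2, & \cS_\zeta(\nu_1,\nu_2)&=32c^4s^2,\\
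    \cQ'(\zeta)&=64c^4E^2(1-c^2E), & \cS'_\zeta(\nu_1,\nu_2)&=16c^4E\big((1-c^2E)F+s^2E^2\big).
\end{align*}
Thus \eqref{eq: algebraic} becomes
\[
    \big((1-c^2E)F+(1-c^2)E^2\big)^2=4E^2(1-c^2E)^2,
\]
an identity between polynomials in $c^2$. Setting $c^2=1/E$ gives $E=1$, and then setting $c=0$ gives $F=1$. Hence $g=g'$ at $x_0$.
\end{proof}

\section{Extending the isometry}\label{sec: extend}

The analytic case of Proposition \ref{prop: global} is quick.

\begin{proof}[Proof of Proposition \ref{prop: global}(1)]
A germ of an isometry between complete, simply connected, real-analytic Riemannian manifolds extends to a global isometry \cite[Chapter VI, \S6]{KN}. So $M$ and $M'$ are quotients of one Riemannian surface $\widetilde M$ by deck groups $\Gamma$ and $\Gamma'$, and near $x$ the map $\phi$ is induced by the identity. The lifts of $\rho_\lambda$ and $\rho'_\lambda$ are analytic, so they agree on all of $\widetilde M$.

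Let $a\in\Gamma$ be nontrivial. The Lipschitz function $d(z,az)$ is unbounded, by comparison with a hyperbolic metric. Its differential is therefore nonzero on a set of positive measure. At such a point, the first variation formula shows that a minimizing segment from $z$ to $az$ projects to a cornered loop. By Lemma \ref{lem: sard}, we obtain a family of loops that lift to segments from $z$ to $az$, for all $z$ in an open set.

By Lemma \ref{lem: audible}, each of these has a counterpart in $M'$ with the same length and corner. Suitably oriented, the counterpart has the same initial direction, and so it lifts to the same segment. Thus $az\in\Gamma'z$ for all $z$ in an open set. Since $\Gamma'$ is countable, $a\in\Gamma'$. This shows $\Gamma\subset\Gamma'$. The two surfaces have the same area, namely $1/N_x(0)$, so $\Gamma=\Gamma'$.
\end{proof}

In the rest of the section, $M$ and $M'$ are arbitrary closed surfaces. We shrink $U$ to a convex ball about $x$ that carries an isothermal coordinate. Put $K(t)=\cos(t\sqrt{-\Delta_g})$ and
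\[
    W(t,x_1,x_2)=K(t)(x_1,x_2)-K'(t)(\phi(x_1),\phi(x_2))\qquad\text{on }\R\times U\times U.
\]
This distribution is symmetric in $x_1,x_2$, solves the wave equation in each of them, and vanishes on the diagonal. Its pairing $W_\psi$ with a real $\psi\in C_c^\infty(\R)$ is a smooth function on $U\times U$. We say that $W$ is \emph{flat over $V$ until time $T$} if $W_\psi$ vanishes to infinite order on the diagonal of $V$ for all $\psi$ supported in $(-T,T)$.

The next lemma is the key step. Its proof is modeled on the way holomorphic differentials arise in the theory of minimal surfaces in spheres \cite{Calabi}.

\begin{lemma}\label{lem: holomorphic}
If $W$ is flat until time $T$ over some nonempty open $V\subset U$, then it is flat until time $T$ over $U$.
\end{lemma}

\begin{proof}
Write $g=\varrho|dz|^2$, and set $Z=(z_1+z_2)/2$ and $Y=(z_1-z_2)/2$. The sum and difference of the two wave equations are
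\begin{align}
    2(\partial_Z\partial_{\bar Z}+\partial_Y\partial_{\bar Y})W_\psi&=(\varrho(z_1)+\varrho(z_2))W_{\psi''},\label{eq: sum}\\
    2(\partial_Z\partial_{\bar Y}+\partial_{\bar Z}\partial_Y)W_\psi&=(\varrho(z_1)-\varrho(z_2))W_{\psi''}.\label{eq: difference}
\end{align}
Suppose $W_\psi=O(|Y|^m)$ over $U$ for every $\psi$ supported in $(-T,T)$. This is true for $m=1$. Since $W$ is even in $Y$, we may take $m\ge2$. The terms of degree $m-2$ in \eqref{eq: sum} say that the Taylor term of $W_\psi$ of degree $m$ is harmonic in $Y$. So it has the form
\[
    h(Z)Y^m+\overline{h(Z)}\,\bar Y^m.
\]
The terms of degree $m-1$ in \eqref{eq: difference} then say that $\partial_{\bar Z}h=0$. As $h$ vanishes on $V$, it vanishes on $U$. Hence $W_\psi=O(|Y|^{m+1})$, and the lemma follows by induction.
\end{proof}

We need two unique continuation theorems. Let $u$ be a smooth solution of the wave equation on $(-T,T)\times\Omega$, where $\Omega$ is a closed surface or a convex ball in one.

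\begin{theorem}[Lebeau \cite{Lebeau}; Tataru \cite{Tataru}, see also \cite{KKL}]\label{thm: ucp}
If $u$ vanishes to infinite order on a segment $(-T,T)\times\{z\}$, then it vanishes in a neighborhood of this segment. If $u$ vanishes on $(-T,T)\times V$ with $V$ open, then it vanishes wherever $|t|+d(\cdot,V)<T$.
\end{theorem}

Write $B(V,T)$ for the set of points at distance less than $T$ from $V$. The following is a local form of the boundary control method of Belishev and Kurylev \cite{BK}. We include a proof, which uses the algebra of distance functions as in \cite{BD}.

\begin{lemma}\label{lem: BC}
Let $V\subset U$ be open and nonempty. Then $W=0$ on $(-2T,2T)\times V\times V$ if and only if $\phi|_V$ extends to a Riemannian isometry of $B(V,T)$ onto $B(\phi(V),T)$.
\end{lemma}

\begin{proof}
Both directions rest on the identity $2K(s)K(t)=K(s+t)+K(s-t)$. For $f\in C_c^\infty(V)$ and $|t|<T$, the wave $K(t)f$ is supported in $B(V,T)$. An isometric extension of $\phi$ carries it to $K'(t)(f\circ\phi^{-1})$. Taking inner products of two such waves gives $W(2t)=0$ on $V\times V$.

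Conversely, suppose $W$ vanishes as stated. Then $K(t)f\mapsto K'(t)(f\circ\phi^{-1})$ preserves inner products for $|t|<T$. Let $V_1\subset V$ be open and $s\le T$. The waves $K(t)f$ with $f\in C_c^\infty(V_1)$ and $|t|<s$ span a dense subspace of $L^2(B(V_1,s))$. Indeed, if $h$ is orthogonal to them, then $K(t)h$ vanishes on $(-s,s)\times V_1$, and we apply Theorem \ref{thm: ucp} after smoothing in $t$. We thus obtain a unitary map from $L^2(B(V,T))$ to $L^2(B(\phi(V),T))$ that takes each $L^2(B(V_1,s))$ onto $L^2(B(\phi(V_1),s))$.

Shrink $V_1$ to a point $z$, and integrate the corresponding projections over $0<s<T$. We find that our unitary map conjugates multiplication by $f_z=\max(T-d(z,\cdot),0)$ to multiplication by $f'_{\phi(z)}$. The functions $f_z$, $z\in V$, have no common zero in $B(V,T)$. They also separate points, because the value and gradient of $d(\cdot,p)$ at one point of differentiability determine $p$. By the Stone--Weierstrass theorem they generate $C_0(B(V,T))$, and the same is true in $M'$. The resulting isomorphism of algebras comes from a homeomorphism $\Phi:B(V,T)\to B(\phi(V),T)$, which satisfies
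\[
    d'(\phi(z),\Phi(p))=d(z,p)\qquad\text{whenever }z\in V\text{ and }d(z,p)<T.
\]
In particular, $\Phi$ extends $\phi|_V$.

Fix $p$. For $z$ in some open subset of $V$, we have $0<d(z,p)<T$, while $z$ and $\phi(z)$ avoid the cut loci of $p$ and $\Phi(p)$. The distance functions from $z$ and $\phi(z)$ are then smooth near $p$ and $\Phi(p)$. Two of them serve as coordinates near $\Phi(p)$, so $\Phi$ is smooth near $p$. As $z$ varies, we see that $\Phi$ pulls back a whole arc of unit covectors to unit covectors. Hence $\Phi$ is an isometry.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: global}(2)]
Let $R\in(0,\infty]$ be the supremum of those $T$ for which $W$ is flat over $U$ until time $2T$. It is positive by Lemmas \ref{lem: holomorphic} and \ref{lem: BC}.

If $T<R$, apply Theorem \ref{thm: ucp} to $W(\cdot,\cdot,x_2)$, smoothed in $t$. It shows that $W=0$ on $(-2T,2T)\times V\times V$ for every sufficiently small ball $V\subset U$. By Lemma \ref{lem: BC}, for \emph{every} $z\in U$ the germ of $\phi$ at $z$ extends to an isometry
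\[
    \Phi_z:B(z,R)\to B(\phi(z),R).
\]
If $B(x,R)=M$, the image of $\Phi_x$ is open and closed, and we are done. So assume otherwise. Then $R\le\diam M$, and we will reach a contradiction.

We first continue $\Phi_x$ past the boundary of its ball. Fix $\delta<R/4$ with $B(x,2\delta)\subset U$. Let $d(x,p)=R$, and let $c:[0,R]\to M$ be a minimizing geodesic from $x$ to $p$. For any $z\in B(x,\delta)\cap B(c(\delta),\delta)$, the ball $B(z,R)$ contains all of $c$, and $\Phi_z=\phi$ on $B(x,\delta)$. So $\Phi_z$ continues $\Phi_x$ along $c$ and defines a germ of an isometry at $p$.

This germ does not depend on $c$. To see this, let $c_1$ and $c_2$ be two choices. If their directions at $x$ are not opposite, the same $z$ serves for both. If their directions at $p$ are not opposite, then for small $r$ the balls $B(c_i(R-r),r)\subset B(x,R)$ overlap, and both germs agree with $\Phi_x$ on the overlap. In the remaining case, $c_1$ and $c_2$ form a closed geodesic of length $2R$ through $x$, which our hypothesis excludes.

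The germ also agrees with $\Phi_x$ at all points of $B(x,R)$ close enough to $p$. Indeed, a minimizing geodesic from $x$ to such a point is close to some $c$ as above, and so it lies in the corresponding ball $B(z,R)$. Choose a convex ball $B(p,3r_p)$ on which the germ is defined and has this property. If $B(p,r_p)$ meets $B(q,r_q)$ and $r_q\le r_p$, the two germs agree on the nonempty open set $B(q,r_q)\cap B(x,R)$, and hence on $B(q,r_q)$. They therefore patch together, and for some small $\epsilon>0$ we obtain a local isometry
\[
    \Phi:D=B(x,R+\epsilon)\to M'
\]
that extends $\Phi_x$.

Suppose $\Phi$ is injective on the closed ball of radius $R$. After decreasing $\epsilon$, it is an isometry of $D$ onto $B(\phi(x),R+\epsilon)$. By Lemma \ref{lem: BC}, $W$ is flat over $B(x,\epsilon/2)$ until time $2R+\epsilon$. By Lemma \ref{lem: holomorphic}, this contradicts the definition of $R$.

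Suppose instead that $\Phi(p_1)=\Phi(p_2)$ for two distinct points of the closed ball. Let $H_t$, $H'_t$ and $H^D_t$ be the heat kernels of $M$, of $M'$, and of $D$ with Dirichlet conditions. The map $\Phi$ carries Brownian motion on $D$, up to its exit time, to Brownian motion on $M'$. Hence
\[
    H'_t(\phi(x),q)\ge\sum_{\Phi(p)=q}H^D_t(x,p).
\]
Square this and integrate over $q$. By Varadhan's formula, $4t\log H^D_t(x,p)\to-d(x,p)^2$ locally uniformly in $D$ as $t\to0$. The cross term coming from neighborhoods of $p_1$ and $p_2$ thus gives, for small $t$,
\[
    H'_{2t}(\phi(x),\phi(x))\ge H^D_{2t}(x,x)+e^{-(R+\epsilon/2)^2/2t}.
\]
On the other hand, a loop at $x$ that leaves $D$ has length at least $2(R+\epsilon)$. So the principle of not feeling the boundary gives
\[
    H_{2t}(x,x)\le H^D_{2t}(x,x)+e^{-((R+\epsilon)^2-o(1))/2t}.
\]
See \cite{Hsu} for both asymptotic statements. For small $t$ these inequalities are incompatible with $N'_{\phi(x)}=N_x$, and the proof is complete.
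\end{proof}

\end{document}
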